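\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vt}{v_{\mathrm{tet}}}
\newcommand{\vo}{v_{\mathrm{oct}}}
\newcommand{\vk}{v_{\mathrm{kink}}}

\title{Divides, kinks and hyperbolic volume per double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furutani and Koda bounded the hyperbolic volume of the link of a prime divide by a weighted count of its double points, the largest weight being $14.655\ldots$. We lower their bound by an explicit positive amount for every internal region. We also show that the link of any connected divide with $n\ge1$ double points has volume less than $11.18\,n$, and that this becomes false if $11.18$ is replaced by $11.12$. Both upper bounds use an estimate for the volume lost in a Dehn filling which holds for all slopes and has the optimal leading term.
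\end{abstract}

\maketitle

\noindent{\small\textbf{2020 Mathematics Subject Classification}: 57K32; 57K10, 32S55, 53C21}

\section*{Introduction}

Let $D\subset\RR^2$ be the unit disk. A \emph{divide} $P\subset D$ is a generically and properly immersed compact $1$-manifold. A'Campo \cite{AC} assigned to it the link
\[
L_P=\{(x,u)\mid x\in P,\ u\in T_xP,\ |x|^2+|u|^2=1\}\subset S^3 .
\]
We write $\vol(L_P)$ for the volume of $S^3-L_P$ if $L_P$ is hyperbolic, and put $\vol(L_P)=0$ otherwise. The components of $D-P$ are the \emph{regions}. Those that meet $\partial D$ are \emph{external} and the others are \emph{internal}. Each double point has four \emph{corners}, and we call a corner internal or external according to its region.

Suppose that $P$ is connected, that $L_P$ is prime, and that $P$ has a double point but is not just two arcs crossing once. We call such a divide \emph{admissible}. Furutani and Koda \cite{FK} showed that its double points are of Types 1, 2, 3, 4-2 and 5-3. These have, respectively, no external corner, one, two opposite ones, two adjacent ones, and three. An edge between two adjacent external corners always ends on $\partial D$. Let $n_1,\dots,n_5$ count the five types, and let $M_P$ be the complement in $S^3$ of $L_P$ and of the circle over one point of each internal region. Their main theorem says that $M_P$ is hyperbolic of volume
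\[
v(P)=10n_3\vt+(4n_1+2n_4+n_5)\vo+n_2v_{\mathrm{cuboct}},
\]
where $\vt=1.01494\ldots$, $\vo=3.66386\ldots$ and $v_{\mathrm{cuboct}}=12.046\ldots$ are the volumes of the regular ideal tetrahedron, octahedron and cuboctahedron. Hence $\vol(L_P)<v(P)\le 4\vo n=14.655\ldots n$, where $n$ is the number of double points. They also showed that $\vol(L_P)/v(P)\to1$ along a family with double points of Type 5-3 only. We know of no later improvement of these bounds.

Our first result improves the bound for every admissible divide. Give an internal corner the \emph{width} $\sqrt3$ if its double point is of Type 3. At a double point of Type 2, give it the width $\sqrt2$ if it is adjacent to the external corner and $1/\sqrt2$ if it is opposite. Give all other internal corners the width $1$. For an internal region $R$, let $k_R$ be the number of its corners and $w_R$ the sum of their widths.

\begin{theorem}\label{thm:regions}
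For every admissible divide $P$,
\[
\vol(L_P)\le v(P)-\sum_{R\ \mathrm{internal}}\frac{4\pi^2w_R}{\pi^2+\max\{\pi^2,\ w_R^2+(k_R-4)^2\}} .
\]
\end{theorem}

Our main theorem determines the best linear bound in $n$ to within $0.6\%$. It needs no primeness assumption.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every connected divide $P$ with $n\ge1$ double points satisfies $\vol(L_P)<11.18\,n$.
\item There are connected divides $P$ with arbitrarily many double points $n$ such that $L_P$ is hyperbolic and $\vol(L_P)>11.12\,n$.
\end{enumerate}
\end{theorem}

Thus the optimal constant $\sup_P\vol(L_P)/n$ is $11.1\ldots$. We have not determined its exact value.

The upper bounds rest on the following estimate. For a compact oriented $3$-manifold $N$ with empty or toral boundary, put $\Vol(N)=\frac12\vt\|DN\|$, where $\|DN\|$ is the simplicial volume of the double (two copies of $N$ if $N$ is closed). If the interior of $N$ is hyperbolic, this is its volume \cite[Chapter 6]{Th}.

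\begin{theorem}\label{thm:filling}
Let $M$ be an orientable hyperbolic $3$-manifold of finite volume, with horocusps $U_1,\dots,U_r$ whose interiors are embedded and disjoint. Let $A_i$ be the area of $\partial U_i$, and let $N$ be obtained by Dehn filling along a slope of length $\ell_i$ on each $\partial U_i$. Then
\[
\Vol(N)\le\vol(M)-\sum_{i=1}^r\frac{\pi^2A_i}{\pi^2+\max\{\pi^2,\ell_i^2\}} .
\]
\end{theorem}

The leading term $\pi^2A/\ell^2$ is optimal by Neumann and Zagier \cite{NZ}. Hodgson and Kerckhoff \cite{HK} gave universal estimates for slopes of large normalized length. The closest earlier result is due to Viaggi \cite{Vi}, who, building on Agol, Storm, Thurston and Dunfield \cite{AST}, used the Yamabe invariant to prove that the loss is at least $\frac{\pi^2A}{2\ell^2}(1-c\pi^2/\ell^2)$ for $\ell>\sqrt c\,\pi$, with an unspecified constant $c$. We use the same comparison principle with a different metric on the solid torus. This doubles the leading term and covers the short slopes that divides always produce.

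The polyhedra in Section \ref{ss:blocks} are, except for Type 3, those of \cite{FK}, where the filling slope is computed for the Type 5-3 family. A linear volume bound for lifts of curves to Seifert fibered spaces was given in \cite{CR}. The new geometric ingredient in Theorem \ref{thm:main} is an exact hyperbolic structure on the piece over a small loop, obtained with a layered solid torus of the kind used in \cite{GS}. The examples come from the Casson--Rivin method.

\section{Preliminaries}

\subsection{Lifts of curves}\label{ss:lifts}

Let $\Gamma$ be a generic closed multicurve in a closed oriented surface $S$, all of whose regions are disks. Let $UT$ and $PT$ be the bundles of oriented and unoriented tangent lines of $S$. In either bundle, $\widehat\Gamma$ denotes the set of lines tangent to $\Gamma$.

Mark a point in each region, and join the marks by an arc dual to each edge of $\Gamma$. These arcs cut $S$ into squares $Q_c$, one for each double point $c$. Identify $Q_c$ with $[-1,1]^2$, with corners
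\[
O=(-1,-1),\quad C=(1,-1),\quad B=(1,1),\quad A=(-1,1),
\]
so that $\Gamma\cap Q_c$ consists of the horizontal midline $H$ and the vertical midline $V$, and the squares are glued by Euclidean isometries. Let $\theta$ be the angle coordinate on the fibers. The lift of $H$ lies at $\theta\equiv0$ and that of $V$ at $\theta\equiv\pi/2$ modulo $\pi$.

Delete $\widehat\Gamma$ and the fibers over the marks. We call what remains over $Q_c$ the \emph{block} of $c$. Cut it along the levels $\theta\in\frac\pi2\ZZ$, and regard the six deleted arcs in each piece as ideal vertices. Each piece is then an ideal octahedron with opposite pairs of vertices $OB$, $AC$, $HV$. Its \emph{mirror faces} $HAB$, $HCO$, $VBC$, $VAO$ lie in the cutting levels, and its \emph{side faces} $VCO$, $HBC$, $VAB$, $HAO$ lie over the dual arcs. A block in $UT$ has four octahedra. A block in $PT$ has two, which we call I $(0\le\theta\le\pi/2)$ and II, and its two side faces over a dual arc form a thrice-punctured sphere.

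The radial vector field along a small counterclockwise circle about the mark of a region $R$ defines a curve on the torus around the deleted fiber. We call it the \emph{radial curve}. It crosses a corner $O$ from the edge $OC$ to the edge $OA$, passing through one octahedron. Since the radial field has index one, the slope that restores the fiber is
\begin{equation}\label{eq:meridian}
\mu_R=(\text{radial curve})-(\text{fiber of }UT).
\end{equation}
In $PT$ the last term is twice the fiber.

\subsection{Hyperbolic structures}\label{ss:facts}

Choose horospheres at the vertices of an ideal tetrahedron. The \emph{$\lambda$-length} of an edge is $e^{d/2}$, where $d$ is the signed distance between its two horospheres. Six positive numbers occur as $\lambda$-lengths if the three products over opposite edges are the sides of a Euclidean triangle, and the dihedral angles are then the angles opposite to these sides. The horospherical triangle at a vertex $X$ has a side of length $\lambda_{YZ}/(\lambda_{XY}\lambda_{XZ})$ in the face $XYZ$. The open horoball at $X$ misses the opposite face if this triangle fits in a disk of radius $1$. Gluings that respect $\lambda$-lengths and have angle sum $2\pi$ at each edge give complete structures.

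An ideal tetrahedron with angles $a,b,c$ has volume $\Lambda(a)+\Lambda(b)+\Lambda(c)$, where $\Lambda(t)=-\int_0^t\log|2\sin s|\,ds$. This is a concave function of the angles. It is at most $\vt$, and it vanishes if some angle is zero. We also use the following facts, in which all manifolds are orientable and of finite volume.

\begin{enumerate}
\item[(a)] Consider the positive angle structures on an ideal triangulation in which given slopes have angular holonomy $2\pi$. A critical point of the total volume on this set gives, after completion, a hyperbolic structure of that volume on the filled manifold, with geodesic cores \cite[Section 6]{FG}, \cite[Chapter 9]{Pu}.
\item[(b)] The complement of disjoint simple closed geodesics in a hyperbolic $3$-manifold is hyperbolic and has larger volume \cite{Ko,Th}.
\item[(c)] Disjoint, non-parallel, incompressible thrice-punctured spheres in a hyperbolic $3$-manifold are isotopic to disjoint totally geodesic ones \cite{Ad}.
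\item[(d)] Horocusps whose boundaries each carry a slope of length at most $1$ have embedded and disjoint interiors (Shimizu's lemma).
\item[(e)] If slopes on disjoint horocusps of $M$ all have length at least $\ell>2\pi$, then the filling is hyperbolic of volume at least $(1-4\pi^2/\ell^2)^{3/2}\vol(M)$ \cite[Theorem 1.1]{FKP}.
\end{enumerate}

\section{The volume lost in a Dehn filling}

Perelman's work implies that a closed orientable $3$-manifold $X$ with a unit volume metric of constant scalar curvature $Y$ satisfies $\vt\|X\|\le(Y_-/6)^{3/2}$, where $Y_-=\max\{-Y,0\}$; see \cite[Theorem 3.1]{AST} and \cite[Section 93]{KL}. Apply this to a Yamabe metric in the conformal class of an arbitrary metric $g$. H\"older's inequality shows that the Yamabe constant is at least $-\|\scal_-\|_{L^{3/2}(g)}$. As in \cite{Vi}, we obtain
\begin{equation}\label{eq:yamabe}
\vt\|X\|\le I(g):=\int_X(\scal_-/6)^{3/2}\,d\!\vol_g .
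\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm:filling}$]
By continuity we may assume that the closed horocusps are embedded and disjoint. A metric $dr^2+e^{\varphi+\psi}dx^2+e^{\varphi-\psi}dy^2$, with $\varphi$ and $\psi$ functions of $r$, has
\[
\scal=-2\varphi''-\tfrac32(\varphi')^2-\tfrac12(\psi')^2 .
\]
Suppose that $\varphi$ and $\psi$ are continuous and piecewise smooth and that $\varphi'$ has no upward jump. Then we can smooth them in arbitrarily thin collars, keeping $\varphi'$ and $\psi'$ bounded and $\varphi''$ bounded above. This changes $I$ by an arbitrarily small amount, so \eqref{eq:yamabe} holds for such metrics too.

Fix a horocusp $U=U_i$, with data $A$ and $\ell$. Let $r$ increase towards the thick part, so that $\varphi'=2$ near $\partial U$, and let $x$ run along the slope. The horocusp contributes $A/2$ to $\vol(M)$. We replace it by a solid torus with the same flat boundary.

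If $\ell\le\pi$, we use a flat solid torus of radius $\ell/2\pi$. On its boundary $\varphi'=2\pi/\ell\ge2$, and it contributes $0$ to $I$. The saving is $A/2$, as claimed.

If $\ell>\pi$, define $\rho>0$ by $\ell=\pi\cosh2\rho/\cosh\rho$, and put $\kappa=\tanh2\rho$. We use a tube of constant curvature $-\kappa^2$ and radius $\rho/\kappa$. Its meridian has length $2\pi\sinh\rho/\kappa=\ell$, and the complex length of its core can be chosen so that its boundary is isometric to $\partial U$. On the boundary, $\varphi'=2\kappa\coth2\rho=2$. The tube has volume $A\tanh\rho/(2\kappa)$. With $t=\tanh\rho$, its contribution to $I$ is therefore
\[
\tfrac12A\kappa^2t=\frac{2At^3}{(1+t^2)^2},\qquad\text{while}\qquad
\frac{\pi^2}{\pi^2+\ell^2}=\frac{1-t^2}{2+t^2+t^4}.
\]
The saving is at least $\pi^2A/(\pi^2+\ell^2)$, because
\[
\frac12-\frac{2t^3}{(1+t^2)^2}-\frac{1-t^2}{2+t^2+t^4}
=\frac{t^2(1-t)^3(3+t+t^2-t^3)}{2(1+t^2)^2(2+t^2+t^4)}>0 .
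\]

Finally, cut off each unfilled cusp at a torus of area $\varepsilon$. Attach a collar of length $1$ on which $\psi$ is constant and $\varphi'$ passes linearly from $-2$ to $0$, with $r$ now increasing into the cusp. The collar contributes $O(\varepsilon)$ to $I$. Apply \eqref{eq:yamabe} to the double and let $\varepsilon\to0$.
\end{proof}

\section{The volumes of links of divides}

\subsection{The cusps of $M_P$}\label{ss:blocks}

Let $P$ be admissible. The sphere $S^3$ is $UT(D)$ with the fibers over $\partial D$ collapsed. We adapt Section \ref{ss:lifts} as follows. Only internal regions are marked, dual arcs that enter an external region run to distinct points of $\partial D$, and edges that end on $\partial D$ have no dual arc. Then $Q_c$ is a square whose external corners are cut off by $\partial D$. The block of $c$ still consists of four polyhedra. In each of them an external corner is replaced by an edge, lying on $\partial D$, between two mirror faces, and a side face with two external corners disappears.

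\begin{lemma}\label{lem:cusps}
The manifold $M_P$ has horocusps at the internal regions, with embedded and disjoint interiors, such that the one at $R$ has area $4w_R$ and $\mu_R$ has length $|w_R+(k_R-4)i|$.
\end{lemma}

\begin{proof}
We realize each polyhedron with right angles in the upper half-space, with a chosen internal corner $O$ at infinity. Put $r_X=\frac12$ if the corner $X$ is internal and $r_X=1$ if it is external. The four faces at $O$ are the vertical planes over the sides of a rectangle $[0,w]\times[0,1]$. The mirror faces among them are $y=0$ and $y=1$, and $V=(0,1)$, $H=(w,0)$.

The face $VBC$ lies on the hemisphere with center $(0,1-r_C)$ and radius $r_C$, and $HAB$ lies on the one with center $(w,r_A)$ and radius $r_A$. These hemispheres must be tangent if $B$ is internal and orthogonal if $B$ is external. Hence
\[
w^2=\begin{cases}2r_A+2r_C-1&\text{if $B$ is internal,}\\
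2r_A+2r_C-1-2r_Ar_C&\text{if $B$ is external.}\end{cases}
\]
In every case $w$ is the width of the corner $O$. The face $VAB$ lies on the hemisphere with center $(s,1)$ and radius $s=(w^2+1-2r_A)/2w$, which is orthogonal to the previous two. Here $s\le1/\sqrt2$, and $s=0$ exactly when $A$ and $B$ are both external, that is, when the face is absent. The face $HBC$ is symmetric. This gives a right-angled polyhedron of finite volume with the required combinatorics. By rigidity it does not depend on the choice of $O$.

At each ideal vertex choose the horosphere on which the two mirror faces that meet along the corresponding deleted arc are at distance $1$. The side faces are triangles with angles $(0,0,0)$ or $(0,0,\pi/2)$, so they can be glued by isometries. All gluings preserve the horospheres, and four polyhedra meet at each edge. So we have found the complete structure on $M_P$.

The horosphere at $O$ has height $1$, and all the hemispheres have radius at most $1$. The horoballs at $A$, $C$ and $B$, when these corners are internal, have diameters $1$, $1$ and $2r_Ar_C/(r_A+r_C)\le1$. Thus the horocusps at the regions have embedded and disjoint interiors. A corner of width $w$ contributes a column of four $w\times1$ rectangles to the cusp torus. The fiber is the translation $4i$, and the radial curve crosses this column with displacement $w+i$. The lemma follows from \eqref{eq:meridian}.
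\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:regions}$]
We have $\vol(M_P)=v(P)$ by \cite{FK}. Apply Theorem \ref{thm:filling} to the horocusps of Lemma \ref{lem:cusps}.
\end{proof}

\begin{example}
The family in \cite{FK} has $n$ double points of Type 5-3 around one internal region. The complement of its link is an $n$-fold cover of the filling of a fixed manifold of volume $\vo$ along the slope $z=n+(n-4)i$ on a cusp of area $4$. By \cite{NZ}, its volume is $n\vo-4\pi^2n/|z|^2+O(n^{-3})$. So for this family the bound of Theorem \ref{thm:regions} is exact up to $O(n^{-3})$.
\end{example}

\subsection{The block of a kink}\label{ss:kink}

We return to a closed multicurve $\Gamma$ and work in $PT$. Divide each octahedron of a block into four tetrahedra around $VH$. Give $VH$ the $\lambda$-length $\sqrt2$ and all other edges the $\lambda$-length $1$. The octahedra become regular, so the block has volume $2\vo$ and totally geodesic boundary. The fiber is the translation $2i$ at each corner, and the radial curve crosses the corner with displacement $1+i$. We call this an \emph{ordinary block}.

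A \emph{kink} is a double point one of whose corners, say $B$, is the only corner of its region. Then $A$ and $C$ belong to one region, the \emph{inner} region of the kink. We call the region of $O$ the \emph{outer} region. The \emph{kink block} is obtained from the block of this double point by gluing the sides $BA$ and $BC$ and restoring the fiber over $B$. Put
\[
\beta=\arccos\tfrac34,\quad\alpha=\tfrac12(\pi-\beta),\quad
\vk=6\Lambda(\alpha)+6\Lambda(\beta)+2\Lambda(\alpha-\beta)=5.33348\ldots .
\]

\begin{lemma}\label{lem:kink}
The kink block has a hyperbolic structure of volume $\vk$ with totally geodesic boundary, and horospheres for which all boundary edges have $\lambda$-length $1$. The fiber is the translation $2i$ at both regions. The radial curve has displacement $\sqrt7+i$ across the two corners $A,C$ together, and $(\sqrt7+5i)/4$ across $O$.
\end{lemma}

\begin{proof}
The sides $BA$ and $BC$ are identified by a quarter turn, so the face $VAB$ of each octahedron is glued to the face $HCB$ of the other. Cut both octahedra along the square $AHCV$. The two pyramids with apex $B$ form a neighborhood of the cusp at $B$, bounded by a torus made of two squares. Unfold this torus so that square I has the vertices $A,H,C,V$ at $(0,0),(1,0),(1,1),(0,1)$ and square II lies directly above it. By \eqref{eq:meridian} the meridian is $(1,-3)$.

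Label the vertex $(x,y)$ by $3x+y$. This identifies the vertices of the cylinder $\RR^2/\ZZ(1,-3)$ with $\ZZ$, and the fiber acts by $n\mapsto n+2$. The cylinder bounds the chain of tetrahedra $[n,n+1,n+2,n+3]$, with square I divided along $13=VH$ and square II along $24=CA$. Hence restoring the fiber replaces the two pyramids by $t_5=[0123]$ and $t_6=[1234]$. Divide the pyramids with apex $O$ along the same diagonals into
\[
t_1=OCVH,\quad t_2=OAVH\ \text{ in I},\qquad t_3=OACV,\quad t_4=OACH\ \text{ in II}.
\]

There are three interior edges: $VH$, $AC$ and $e=AV=CH$, the last being the image of every $[n,n+1]$. Also $03=AH$ and $14=VC$. In $t_k$, let $a_k$ be the angle at $VH$ or $AC$, let $b_k$ be the angle at $AH$ or $CV$, and let $c_k$ be the third angle. The angle sums are
\begin{equation}\label{eq:sums}
\begin{gathered}
VH:\ a_1+a_2+a_5+a_6,\qquad AC:\ a_3+a_4+a_5+a_6,\\
e:\ c_1+c_2+c_3+c_4+b_5+b_6+2c_5+2c_6,\\
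OC:\ a_1+c_3+b_4,\qquad OV:\ c_1+b_2+a_3,\qquad CV:\ b_1+b_3+b_6,\\
OA:\ a_2+b_3+c_4,\qquad OH:\ b_1+c_2+a_4,\qquad AH:\ b_2+b_4+b_5 .
\end{gathered}
\end{equation}
Give $e$ the $\lambda$-length $1/\sqrt2$ and all other edges the $\lambda$-length $1$. Then $(a_k,b_k,c_k)$ is $(\alpha,\alpha,\beta)$ for $k\le4$ and $(\alpha+\beta,\beta,\alpha-\beta)$ for $k=5,6$. The first three sums in \eqref{eq:sums} equal $2\pi$ and the other six equal $\pi$. This gives the structure and its volume.

On the horosphere at $O$, the triangles of $t_1$ and $t_2$ have vertices
\[
C=0,\quad V=i,\quad H=\tfrac1{\sqrt2}(\sin\alpha+i\cos\alpha)=\tfrac14(\sqrt7+i),\quad A=H+i .
\]
This gives the displacement across $O$.

On the cusp of the inner region, consider the path from the edge $AO$ to $e$ in the face $AOV$, followed by the path from $e$ to $CO$ in the face $COH$. Both faces lie outside the pyramids that we replaced, and $\theta$ is constant along each of them. So the radial curve is homotopic to this path followed by one turn of the fiber. Both steps have length $\sqrt2$. The first is a side of the triangle of $t_2$ at $A$ and makes the angle $a_2=\alpha$ with the downward fiber. The second, reversed, is a side of the triangle of $t_1$ at $C$ and makes the angle $a_1=\alpha$ with the upward fiber. Thus each step has displacement $\sqrt2(\sin\alpha-i\cos\alpha)=(\sqrt7-i)/2$, and the total is $\sqrt7-i+2i$.
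\end{proof}

\subsection{The linear bound}

\begin{proposition}\label{prop:sphere}
Let $\Gamma\subset S^2$ be a connected generic closed multicurve with $m\ge1$ double points, and let $R_\infty$ be one of its regions. Let $N$ be obtained from the exterior of $\widehat\Gamma$ in $UT$ by any Dehn surgery on a fiber over $R_\infty$. Then $\Vol(N)<11.18\,m$.
\end{proposition}

\begin{proof}
At each double point that has a one-cornered region other than $R_\infty$, choose one such region and use the kink block. Use the ordinary block at the other double points. Say there are $q$ kink blocks and $p$ ordinary ones. Glue them and pass to $UT$. We get a hyperbolic manifold $M$ of volume $4\vo p+2\vk q$, of which $N$ is a Dehn filling. If $p=0$ we are done, so let $p\ge1$.

There remain $p+2$ regions. Give such a region $R$ the \emph{type} $(j_0,j_1,j_2)$ if it has $j_0$ ordinary corners, is the inner region of $j_1$ kinks, and is the outer region of $j_2$ kinks. These three numbers have total sums $4p$, $q$ and $q$. Erasing the kinks leaves a connected multicurve with $p$ double points, so $j_0\ge1$. Only $R_\infty$ can have type $(1,0,0)$. By Lemma \ref{lem:kink} and \eqref{eq:meridian}, the slope $\mu_R$ is
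\[
z=(1-3i)+(j_0-1)(1+i)+j_1(\sqrt7+i)+j_2\,\frac{\sqrt7+5i}{4},
\]
and the cusp torus has area $4w$, where $w=\operatorname{Re}z$.

We next choose the horocusps. By the formula in Section \ref{ss:facts}, the horospherical triangles at an ordinary corner have sides $(1,1,\sqrt2)$, and those at the corner $O$ of a kink have sides $(1,1,1/\sqrt2)$. These fit in a disk of radius $1/\sqrt2$. At the inner region of a kink the sides are $(1,\sqrt2,\sqrt2)$, $(1,1,1/\sqrt2)$, $(1/\sqrt2,1,\sqrt2)$ or $(1,\sqrt2,2)$, and these fit in a disk of radius $1$. Every edge joining two regions has $\lambda$-length $1$. Thus the horocusps at the regions have embedded and disjoint interiors.

Now multiply lengths by $\sqrt{8/7}$ on the cusps of type $(1,0,1)$, and by $\sqrt{7/8}$ on the cusps with $j_1\ge1$. The enlarged triangles still fit in a unit disk. A region of type $(1,0,1)$ is joined by edges of the triangulation to only one region, the inner region of its kink, whose cusp has been shrunk. So the interiors remain embedded and disjoint.

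Let $F_R$ be the term of Theorem \ref{thm:filling} for these horocusps. We claim that for $R\ne R_\infty$,
\begin{equation}\label{eq:local}
F_R\ge3.984-\tau,\qquad\text{where }\ \tau=0.169(j_0-1)+0.302j_1+0.211j_2 .
\end{equation}
For type $(1,0,1)$ the slope is shorter than $\pi$, and $F_R=\frac{16}7(1+\frac{\sqrt7}4)>3.79$, which suffices. For the other types with $j_1=0$ and $|z|\le\pi$, including $(2,0,0)$, we have $F_R=2w\ge4$. In all remaining cases $\tau\ge0.302$ and the slope is longer than $\pi$; note that $w>3.6$ if $j_1\ge1$. Since $4\pi^2>39.478$ and $8\pi^2/7<11.28$, we then have
\[
F_R\ge G(z):=\frac{39.478\operatorname{Re}z}{|z|^2+11.28}.
\]

For $\eta>0$ the set $\{G\ge\eta\}$ is a disk, a point or empty, and hence convex. The point $z$ is a convex combination of three points with the same value of $\tau$, namely the points $1-3i+x\zeta$ with $x=\tau/\nu\ge1$ and
\[
(\zeta,\nu)=(1+i,\ 0.169),\quad(\sqrt7+i,\ 0.302),\quad\big(\tfrac14(\sqrt7+5i),\ 0.211\big).
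\]
So it is enough to show that $G(1-3i+x\zeta)\ge3.984-\nu x$ for $x\ge1$. After we clear the denominator, the difference of the two sides is at least, respectively,
\begin{gather*}
0.338x^3-8.644x^2+59.01x-45.31,\\
2.416x^3-32.086x^2+113.69x-45.31,\\
0.422x^3-9.272x^2+55.21x-45.31 .
\end{gather*}
These cubics are positive at $x=1$. Their local minima, near $x=12.33$, $6.40$ and $10.49$, exceed $1.7$, $1.3$ and $0.6$. This proves \eqref{eq:local}.

Summing over the $p+1$ regions other than $R_\infty$ gives
\[
\sum F_R\ge4.153(p+1)-0.169\cdot4p-0.513q>3.477p-0.513q .
\]
Since $4\vo<14.656$ and $2\vk<10.667$, Theorem \ref{thm:filling} gives $\Vol(N)<11.179p+11.18q\le11.18\,m$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ $(1)$]
Suppose first that $P$ has no endpoints. Regard it as a multicurve in $S^2\supset D$, and let $R_\infty$ be the region containing $\partial D$. The part of $S^3$ over a collar of $\partial D$ is a solid torus, so the exterior of $L_P$ is one of the manifolds in Proposition \ref{prop:sphere}.

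Suppose now that $P$ has endpoints, and make it perpendicular to $\partial D$. Its double $\Gamma\subset S^2$ is connected and has $2n$ double points. The reflection in $\partial D$ induces an orientation-preserving involution of $UT(S^2)$. The quotient is $UT(D)$ with each fiber over $\partial D$ folded onto an interval, the two normal directions being identified. Over an arc transverse to $\partial D$, folding this fiber and collapsing it to a point both give a disk. In both disks, the two lifts of an end of $P$ join to form a diameter. Hence the quotient of $(UT(S^2),\widehat\Gamma)$ is homeomorphic to $(S^3,L_P)$.

We obtain a map of degree two from the exterior $N$ of $\widehat\Gamma$ to the exterior of $L_P$, and so between their doubles. Therefore $2\vol(L_P)\le\Vol(N)<11.18\cdot2n$.
\end{proof}

\subsection{Divides of large volume}

Color the squares of the unit grid in $\RR^2$ like a checkerboard. Add two kinks to every edge, with their loops in the black square. Let $\Gamma_0$ be the image of this pattern in the quotient torus of the color-preserving translations. It has two ordinary double points and eight kinks. Apart from the loops there is one black and one white region. Each has four ordinary corners; the black one is the inner region of all the kinks and the white one is their outer region.

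\begin{lemma}\label{lem:torus}
The complement of $\widehat\Gamma_0$ in $PT$ is hyperbolic of volume $v_0>55.6$, and the fibers over the two marks are isotopic to disjoint simple geodesics.
\end{lemma}

\begin{proof}
Delete the two fibers and triangulate as in Section \ref{ss:kink}, with $O$ and $B$ white in the ordinary blocks. Let $\mathcal A$ be the compact polytope of non-negative angle structures in which both meridians have angular holonomy $2\pi$.

\emph{Step 1: a positive point of $\mathcal A$.}
In an ordinary block, let $t_1',t_2'$ be the tetrahedra $OCVH$, $OAVH$ of I, and let $t_3',t_4'$ be those of II. Name their angles $(a_k',b_k',c_k')$ as in Lemma \ref{lem:kink}. The other four tetrahedra are their images under the half-turn $O\leftrightarrow B$, $A\leftrightarrow C$, and receive the same angles. In all blocks we use the following angles, in degrees. The volumes are rounded down.
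\[
\begin{array}{c|cccccc|cccc}
&t_1&t_2&t_3&t_4&t_5&t_6&t_1'&t_2'&t_3'&t_4'\\\hline
a&60&76&80&56&99&125&82&98&114&66\\
b&67&71&54&90&43&35&41&47&30&64\\
c&53&33&46&34&38&20&57&35&36&50\\\hline
\vol&1.006&.895&.964&.878&.853&.594&.942&.850&.728&1.000
\end{array}
\]
The angle sums in a kink block are given by \eqref{eq:sums}. In an ordinary block they are $2(a_1'+a_2')$ and $2(a_3'+a_4')$ at the two edges $VH$, and
\begin{gather*}
OC:\ a_1'+a_3',\qquad OV,AH:\ c_1'+b_2'+c_3'+b_4',\\
OA:\ a_2'+a_4',\qquad OH,CV:\ b_1'+c_2'+b_3'+c_4'.
\end{gather*}
All interior sums are $360$. With $\delta=16$ and $\sigma=24$, the boundary sums in both kinds of block are
\[
OC:\ 180+\delta,\quad OA:\ 180-\delta,\quad OV,AH:\ 180+\sigma,\quad OH,CV:\ 180-\sigma .
\]
Up to the half-turn, a side $OC$ is always glued to a side $OA$, matching $OV$ with $OH$ and $CV$ with $AH$. So all edge equations hold. The fiber of $PT$ has angular holonomy $\sigma+\delta=40$ at the white cusp and $\sigma-\delta=8$ at the black cusp.

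At each vertex where the radial curve passes from one block to the next, take the edge of the cusp triangulation that leaves this vertex upwards along the fiber. We compute how this edge rotates across a block.
\begin{itemize}
\item At a white corner $O$, pass from the segment $CV$ to $HV$ to $HA$, and then turn at $A$. The rotation is $c_1-c_2+\delta=36$ for a kink and $c_1'-c_2'+\delta=38$ for an ordinary block.
\item At an ordinary black corner $A$, pass in II from the segment $OH$ to $VH$ to $VB$, and then turn at $B$. The rotation is $b_4'-b_3'-\delta=18$.
\item At the black corners of a kink, follow the two-step path in the proof of Lemma \ref{lem:kink}, and then the fiber. The angles on the upper side of the path are $c_4+b_3$ at $AO$, then $c_3+b_5+2c_6+c_1$ at $e$, and $a_1$ at $CO$. The rotation is
\[
360-(c_4+b_3)-(c_3+b_5+2c_6+c_1)-a_1+(\sigma-\delta)=38 .
\]
\end{itemize}
These expressions vanish at the complete structure, so no multiple of $360$ has been lost. By \eqref{eq:meridian}, the white and black meridians have angular holonomies
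\[
4\cdot38+8\cdot36-2\cdot40=360,\qquad4\cdot18+8\cdot38-2\cdot8=360 .
\]
Thus the table defines a positive point of $\mathcal A$. Its volume exceeds $8\cdot5.190+4\cdot3.520=55.6$.

\emph{Step 2: a symmetric maximum.}
The quarter turn about the center of a black square acts on $\mathcal A$. It permutes the four edges of the grid cyclically and exchanges the two ordinary blocks, and its square is the half-turn of each ordinary block.

There is one more symmetry. Take any point of $\mathcal A$. In a kink block, each of the three pairs $\{OC,OA\}$, $\{OV,OH\}$, $\{CV,AH\}$ has a total angle. The Gauss--Bonnet formula for the three cusp annuli of the block says that any two of these totals add up to $4\pi$, so each is $2\pi$. Consequently the two kink blocks on an edge of the grid have equal angle sums at corresponding boundary edges. The holonomies are sums of contributions from the blocks. Hence exchanging the angles of these two blocks preserves $\mathcal A$ and the volume.

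By concavity and averaging, the volume has a maximum on $\mathcal A$ at which all eight kink blocks have the same angles, and both ordinary blocks have the same angles and are invariant under the half-turn.

\emph{Step 3: this maximum is positive.}
At every point of $\mathcal A$, a kink block has volume at most $\vk$ and an ordinary octahedron has volume at most $\vo$. Indeed, by concavity the volume lies below its tangent plane at the structure of Section \ref{ss:kink}. The sine of each angle there is proportional to the product of the corresponding $\lambda$-lengths. So the linear term is minus the sum over all edges of $\log\lambda$ times the change in the angle sum. This vanishes, because $\lambda\ne1$ only at interior edges.

Suppose that the symmetric maximum has a zero angle. If it is in a kink block, the volume is at most $8\cdot5\vt+4\vo<55.26$. If it is in an ordinary block, then each ordinary block has an octahedron with two tetrahedra of volume zero, and the volume is at most $8\vk+2\vo+4\vt<54.06$. Both contradict Step 1. The maximum is therefore a critical point with positive angles, and (a) applies.
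\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ $(2)$]
For $k\ge2$, lift $\Gamma_0$ to the torus $\RR^2/2k\ZZ^2$. This cover has degree $2k^2$, and the lift has $20k^2$ double points. Delete from its complement in $PT$ the fibers over the marks in one row and one column of squares. By Lemma \ref{lem:torus} and (b), the result is hyperbolic of volume greater than $2k^2v_0$.

Join consecutive marks in this row and column by dual arcs. Over these arcs lie disjoint thrice-punctured spheres. They are incompressible because their punctures are essential on the cusps, and they are pairwise non-parallel because they meet different pairs of cusps. Make them totally geodesic by (c), cut along them, and pass to $UT$. We obtain a hyperbolic manifold $Y_k$ with totally geodesic boundary and volume greater than $4k^2v_0$. It lies over a square, from which $8k$ strands emerge.

Place this square in $D$ and extend the strands to $\partial D$. Add a circle around the square that crosses each strand once, creating $8k$ double points of Type 4-2. Let $m=\lceil\sqrt k\,\rceil$. On each of the $8k$ edges of the circle, replace $m$ short subarcs by pairs of arcs that cross once and continue to $\partial D$. This creates double points of Type 5-3. The resulting connected divide $P_k$ has $20k^2+8k(m+1)$ double points.

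Let $M_k$ be the complement of $L_{P_k}$ and of the fibers over the $8k$ marks on the boundary of the square. It is the union of $Y_k$ and the blocks of Section \ref{ss:blocks} at the new double points. Each component of $\partial Y_k$, and the side of the Type 4-2 block attached to it, doubly covers a thrice-punctured sphere, and the gluing is the lift of a homeomorphism between these spheres. Such a homeomorphism is isotopic to an isometry. Hence $M_k$ is hyperbolic, of volume greater than $4k^2v_0$.

At the $8k$ deleted fibers, take the horocusps on which the fiber has length $1$. Their interiors are embedded and disjoint by (d). Each of these cusp tori contains $m$ annuli parallel to the fiber that come from Type 5-3 blocks, and each annulus has width $1/4$. The meridian crosses all of them, so it has length at least $m/4$. By (e), for large $k$ the link $L_{P_k}$ is hyperbolic and
\[
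\vol(L_{P_k})\ge\big(1-(8\pi/m)^2\big)^{3/2}\cdot4k^2v_0 .
\]
The volume per double point therefore has lower limit at least $v_0/5>11.12$.
\end{proof}

\end{document}
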